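# Electrical conductivity of a monolayer of long linear $k$-mers on a square lattice: reciprocity, scaling, and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electrical conductivity of a monolayer formed by random sequential adsorption (RSA) of linear $k$-mers is studied analytically. Conducting particles on an insulating substrate (C-model) are compared with insulating particles on a conducting substrate (I-model) at electrical contrast $\Delta$. Simulations have indicated that the relative conductivities of the two models nearly coincide at $k=128$. We prove this coincidence for $k\to\infty$ and, for aligned particles, characterize the common curves.

(i) For any deposit, isotropic RSA included, the C-curve never exceeds the I-curve taken in the perpendicular direction. At fixed contrast their ratio tends to one as a power of $k$.

(ii) For aligned RSA, both models converge to the same functions of the concentration and of $\Delta/k^2$. This holds at every positive concentration, including the percolation threshold and jamming.

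(iii) For $k\gg\sqrt\Delta$, the aligned curves are given by explicit two-term formulas, with relative error $O(\sqrt\Delta/k)$ uniformly in the contrast. Consequently, the iso-conductivity point reported for aligned particles does not persist.

## I. Introduction: Electrical conductivity of media with elongated inclusions

The conductivity of a binary mixture lies between the harmonic and arithmetic means of the conductivities of its components. A layered medium attains these Wiener bounds [1]. In a planar continuum, the Keller–Dykhne relation connects a mixture with the one obtained by exchanging its phases [2]. On a lattice, duality instead connects two different networks [3]. The difference matters at high contrast, where contacts at corners can control the current [4].

Tarasevich *et al.* [5] simulated RSA monolayers with $k\le128$ and $\Delta=10^6$. They observed that the curves of the C-model and of the I-model merge as $k$ grows. They also reported iso-conductivity points shared by the curves with $k\ge16$, and suggested that the anisotropy $\sigma_y/\sigma_x$ of aligned deposits approaches $\Delta$. Later simulations treated defects, partial alignment, and length dispersity [6–8].

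The available theory of such deposits is approximate. Anisotropic percolation has been treated by scaling arguments [9], and the estimate $\sigma_y/\sigma_x=k^2$ at the threshold is discussed in Ref. [8]. Films with scratches have been described by an effective medium approximation [10]. Rigorous high-contrast limits are known for periodic arrays of anisotropic fibres [11], whereas the present particles have random ends and touch one another. To our knowledge, neither the coincidence observed in Ref. [5] nor the form of the common curves has been derived.

Several tools used below are classical. These are the Meyers estimate [12], the truncation argument of degenerate homogenization [13], the expansion in fluctuations of the conductivity [1,14], and the Hoeffding decomposition [15]. The opposite biases of cell-centred and corner-centred discretizations are familiar from groundwater modelling [16].

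Section II defines the models and compares two networks. Section III gives the results, and Section IV summarizes them and their limits. The two longer proofs are in the Appendices.

## II. Methods: Common details of the derivations

A *deposit* is a stationary ergodic arrangement of non-overlapping horizontal and vertical $k$-mers on $\mathbb Z^2$ whose law is invariant under $x\to-x$. Its concentration is $p$. Isotropic RSA and aligned RSA (all particles along $y$) are examples, at any time up to the jamming concentration $p_j$ [17]. The end sites of the particles have density at most $2/k$.

Put $s=\Delta\ge1$ on occupied sites and $s=1$ on empty sites. The C-model has site conductivities $s$, and the I-model has $1/s$. Brackets denote expectation, $\|\cdot\|$ is the corresponding $L^2$ norm, and $D_1,D_2$ are forward differences along $x,y$.

We work in the limit of infinite sample size. For bond conductivities $c_1,c_2$, the effective conductivity along an axis is the minimum of $\langle c_1E_1^2+c_2E_2^2\rangle$ over stationary curl-free fields $E$ whose mean is the unit vector of that axis [13,18]. Reflection symmetry makes the effective tensor diagonal.

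Regard each site as a unit cell. Two networks will be used.

- The *harmonic network* is that of Ref. [5]. It joins the centres of adjacent cells by bonds $2ss'/(s+s')$. Its conductivities are denoted by $\sigma^h$.
- The *arithmetic network* joins the corners of the cells. A bond separating two cells has conductivity $(s+s')/2$. Its conductivities are denoted by $\sigma^a$.

The arithmetic network for $s$ is the planar dual of the harmonic network for $1/s$. Hence [3]
$$\sigma^a_x(s)\,\sigma^h_y(1/s)=1. \tag{1}$$
The relative conductivities of Ref. [5] are $\Sigma^C=\sigma^h(s)$ and $\Sigma^I=1/\sigma^h(1/s)$, so that
$$\Sigma^C_x=\sigma^h_x(s),\qquad \Sigma^I_y=\sigma^a_x(s). \tag{2}$$
Equations (1) and (2) also hold with $x$ and $y$ exchanged. Comparing the two models therefore amounts to comparing two networks built on one medium.

**Lemma 1.** *In either direction, $\sigma^h\le\sigma^a$. Let $U$ be a potential on the cells, with stationary gradient and unit mean gradient in that direction. Let $\mathcal E(U)$ be its mean energy in the harmonic network, and let $\mathcal N$ be the set of sites within distance two of an end site. Then*
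$$\sigma^a\le\mathcal E(U)+C\Delta\,\langle 1_{\mathcal N}|\nabla U|^2\rangle, \tag{3}$$
*with an absolute constant $C$. Distances are taken in the maximum norm.*

*Proof.* Each harmonic bond consists of half-bonds $2s$ and $2s'$ in series. Assign a potential $w$ to each bond midpoint. Let $\mathcal E_i=2s\sum(U-w)^2$ be the energy of the two half-bonds of a cell in direction $i$. Then $\mathcal E(U)$ is the minimum over $w$ of $\langle\mathcal E_1+\mathcal E_2\rangle$, attained at $w=(sU+s'U')/(s+s')$. If $\delta_iw$ is the drop of $w$ across the cell, then $\mathcal E_i\ge s(\delta_iw)^2$. Equality holds when $U$ is the mean of the two midpoint values.

Given a potential $V$ on the corners, let $w$ be its mean over each cell edge and $U$ its mean over each cell. By convexity, $\mathcal E_i=s(\delta_iw)^2$ is at most $s/2$ times the sum of the squared drops of $V$ along the two edges in direction $i$. Averaging gives $\sigma^h\le\sigma^a$.

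Conversely, given $U$, put $V=\sum sU/\sum s$, summing over the four cells at each corner. Consider an edge in direction $i$ separating cells $z,z'$, and the six cells touching it. Suppose that none of them is an end site. Then every particle meeting this block crosses it, and all such particles are parallel. Thus $s$ depends on only one coordinate in the block, and the drop of $V$ along the edge equals
$$\frac{s\,\delta_iw(z)+s'\,\delta_iw(z')}{s+s'}.$$
By convexity, the energy of this edge is at most $[\mathcal E_i(z)+\mathcal E_i(z')]/2$. Any other edge has energy at most $C\Delta$ times the sum of $|\nabla U|^2$ over its block. Averaging gives (3). ∎

## III. Results

### A. Coincidence of the two models for an arbitrary deposit

For $8\le\ell\le k$, let $s^+$ be obtained from $s$ by giving conductivity $\Delta$ to all sites within distance $\ell$ of an end site. This raises the concentration by at most $2(2\ell+1)^2/k$.

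**Theorem 1.** *There are absolute constants $C,c>0$ such that, for every deposit and every $\Delta\ge1$,*
$$1\le\frac{\Sigma^I_y}{\Sigma^C_x}\le1+C\Delta^3k^{-c/\Delta}, \tag{4}$$
$$\Sigma^I_y\le(1+C/\ell)\,\sigma^h_x(s^+). \tag{5}$$
*The same holds with $x$ and $y$ exchanged.*

*Proof.* The lower bound is Lemma 1. Let $U$ be the minimizer for the harmonic network, and write its bond conductivities as $\Delta(1-m)$, with $0\le m\le1-1/\Delta$. Kirchhoff's law reads $\nabla U=e_x+\Pi(m\nabla U)$, where $\Pi$ is the orthogonal projection onto curl-free fields of zero mean.

The norm of $\Pi$ is one in $L^2$. In $L^4$ it is bounded by an absolute constant, by the Marcinkiewicz multiplier theorem and transference [19]. By Riesz–Thorin interpolation, choose $q$ with $1-2/q=c/\Delta$ such that $\|\Pi\|_q(1-1/\Delta)\le1-1/(2\Delta)$. The Neumann series then gives $\|\nabla U\|_q\le2\Delta$. The set $\mathcal N$ has density at most $50/k$ and $\sigma^h\ge1$, so (3) and Hölder's inequality give (4).

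For (5), take $U$ to be the minimizer for $s^+$. Its energy in the medium $s$ is at most $\sigma^h_x(s^+)$. Inside each added square, $U$ and its differences are discrete harmonic. By the mean value inequality, $|\nabla U|^2$ near the centre is at most $C\ell^{-2}$ times its sum over the square.

A row or column segment of length $2\ell+1$ contains a bounded number of ends of particles parallel to it. Hence each bond belongs to at most $C\ell$ squares. The last term of (3) is therefore at most $(C/\ell)\sigma^h_x(s^+)$. ∎

In particular, $\Sigma^I_{xy}/\Sigma^C_{xy}\to1$ for isotropic RSA at fixed contrast, uniformly in $p$. The constant in (5) does not involve the contrast. With $\ell\approx k^{1/3}$, the I-curve lies between the C-curves of two media whose concentrations differ by $O(k^{-1/3})$, up to a factor $1+O(k^{-1/3})$.

### B. Scaling of the electrical conductivity for aligned deposition

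The conductance along a particle is of order $\Delta/k$, while the conductance between nearby particles through the substrate is of order $k$. Their ratio $\Delta/k^2$ is the effective contrast. For aligned RSA, $p_j$ tends to Rényi's constant $p_R\approx0.7476$ [20].

**Theorem 2.** *There are finite positive functions $\Phi_\perp,\Phi_\parallel$ on $(0,p_R]\times(0,\infty)$ with the following property. Consider aligned RSA with $k\to\infty$, $\Delta/k^2\to\lambda\in(0,\infty)$, and concentration tending to $p>0$. Then*
$$\Sigma^C_x,\ \Sigma^I_y\to\Phi_\perp(p,\lambda),\qquad \frac{\Sigma^C_y}{\Delta},\ \frac{\Sigma^I_x}{\Delta}\to\Phi_\parallel(p,\lambda). \tag{6}$$

The proof is in Appendix A and uses no assumption about percolation. The largest simulation of Ref. [5] has $\Delta/k^2\approx61$, so this is the regime relevant to it.

### C. Explicit form of the curves

Define
$$A=1-p+p\Delta,\qquad H=\frac1{1-p+p/\Delta},\qquad b=\sqrt{\frac AH},\qquad Z=\frac{pb}{\pi k}\ln\frac kb .$$

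**Theorem 3.** *For each $p_0>0$ there is $\varepsilon_0>0$ with the following property. For aligned RSA with $p_0\le p\le\min(p_j,1-p_0)$ and $\varepsilon=\sqrt\Delta/k\le\varepsilon_0$,*
$$\Sigma^C_y,\ \Sigma^I_x=A\left[1-\frac{(\Delta-1)^2}{A^2}\,Z+O(\varepsilon)\right], \tag{7}$$
$$\Sigma^C_x,\ \Sigma^I_y=H\left[1+\frac{H^2(\Delta-1)^2}{\Delta^2}\,Z+O(\varepsilon)\right]. \tag{8}$$
*The constants in $O(\varepsilon)$ depend only on $p_0$.*

The proof is in Appendix B. The term $Z$ is of order $\varepsilon\ln(1/\varepsilon)$, so it dominates the error whenever $\Delta$ is bounded away from one. Neither low concentration nor weak contrast is assumed.

Passing to the limit (6) in (7) and (8) gives, as $\lambda\to0$,
$$\Phi_\parallel=p-\frac{\sqrt{p(1-p)\lambda}}{2\pi}\ln\frac1\lambda+O(\sqrt\lambda),$$
$$\Phi_\perp=\frac1{1-p}+\frac{p\sqrt{p(1-p)\lambda}}{2\pi(1-p)^3}\ln\frac1\lambda+O(\sqrt\lambda).$$

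**Corollary.** *For aligned RSA and any $p_0>0$, $\Lambda<\infty$, the ratios $\Sigma^I_y/\Sigma^C_x$ and $\Sigma^I_x/\Sigma^C_y$ tend to one as $k\to\infty$, uniformly in $p_0\le p\le p_j$ and $1\le\Delta\le\Lambda k^2$.*

*Proof.* Any sequence of parameters has a subsequence along which $p$ and $\Delta/k^2$ converge. Apply Theorem 2 if the limit of $\Delta/k^2$ is positive, and Theorem 3 if it is zero. ∎

### D. Iso-conductivity point and anisotropy

At fixed $p$ and $\Delta>1$, Eq. (8) shows that $\Sigma^C_x-H$ is asymptotic to a positive multiple of $(\ln k)/k$. Hence no point with $0<p\le p_R$ is common to the transversal curves for all large $k$. The point reported in Ref. [5] has $p\approx0.475$ and $\Sigma\approx6$. At this concentration and $\Delta=10^6$, the limit is $H\approx1.905$.

The Wiener bounds give $\sigma_y/\sigma_x\le A/H$, and Theorem 3 shows that this value is reached:
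$$\frac{\sigma_y}{\sigma_x}\to1+p(1-p)\frac{(\Delta-1)^2}{\Delta}\qquad(k\to\infty,\ \Delta\text{ fixed}).$$
At high contrast the limit is thus at most about $\Delta/4$. For $\Delta=10^6$, the exponent defined by $\sigma_y/\sigma_x=\Delta^\delta$ cannot exceed $0.90$. In the regime of Theorem 2, the anisotropy is asymptotic to $k^2\lambda\Phi_\parallel/\Phi_\perp$. It is then of order $k^2$ at every concentration, which is the order predicted at the threshold in Ref. [8].

A rough comparison with the published data is also possible, although it lies outside the proved range. Formally taking $p\to0$ and then $\Delta\to\infty$ in (8) gives the intrinsic conductivity $[\sigma_x]=1+(\ln k)/(\pi k)+O(1/k)$. Table I of Ref. [5] gives $k([\sigma_x]-1)-(\ln k)/\pi=0.48,\ 0.48,\ 0.41,\ 0.56,\ 0.50$ for $k=2,4,8,16,32$. These nearly constant values suggest that the logarithm causes the nonlinearity in $1/k$ noted there.

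## IV. Conclusion

The C-model and the I-model are two discretizations of one medium, and any excess of one over the other originates at the ends of the particles. Their relative conductivities coincide for long particles in any deposit at fixed contrast. For aligned RSA, the coincidence is uniform up to contrasts of order $k^2$, where the common curves depend only on $p$ and $\Delta/k^2$. For $k\gg\sqrt\Delta$, they are given by (7) and (8).

Some questions remain open. Theorem 2 gives neither a rate of convergence nor a closed form, and it does not cover $\Delta/k^2\to\infty$. For isotropic deposition, the rate in (4) is too weak to be quantitative at $\Delta=10^6$, and we make no claim about the isotropic iso-conductivity point.

## Appendix A: Proof of Theorem 2

In both Appendices, $s=\Delta$ on a *good* phase $\mathcal G$ and $s=1$ on a *poor* phase $\mathcal P$. The good phase may be either the particles or the empty sites.

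It suffices to show that $\sigma^h_x(s)$ and $\sigma^a_x(s)$ have a common finite limit. By (1) and (2), these quantities are $\Sigma^C_x,\Sigma^I_y$ for the first choice of $\mathcal G$, and $\Delta/\Sigma^I_x,\Delta/\Sigma^C_y$ for the second.

### 1. The limiting deposit

Measure heights in units of $k$. Generate all deposits from one Poisson process of attempts in $\mathbb Z\times\mathbb R\times\mathbb R_+$, rounding heights to a grid of spacing $1/k$ with a uniform random offset.

The fate of each attempt depends on finitely many earlier ones [17], and almost surely no two heights differ by an integer. Each bounded window is jammed after finitely many attempts, with all gaps strictly shorter than one. Thus, if the deposition times converge in $[0,\infty]$, the particle ends converge locally almost surely to those of continuous parking in independent columns. The limiting coverage increases strictly with time, so $p$ determines the limiting time. Almost surely, all limiting ends have distinct heights.

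Let $u_x(y)$ be a function on the line between columns $x-1$ and $x$, and write $Du=u_{x+1}-u_x$ in column $x$. Call $u$ a *potential* if $u_x=u_{x+1}\in H^1$ on each good interval of column $x$, and $Du\in L^2$ on each poor interval. Define a *stream function* $\psi$ in the same way with the phases exchanged. Put
$$e[u]=1_{\mathcal P}Du+1_{\mathcal G}u',\qquad j[\psi]=1_{\mathcal P}\psi'-1_{\mathcal G}D\psi ,$$
$$I(u)=\langle(1_{\mathcal P}+\lambda1_{\mathcal G})\,e^2\rangle,\qquad I^*(\psi)=\langle(1_{\mathcal P}+\lambda^{-1}1_{\mathcal G})\,j^2\rangle .$$

We need a stream function that approximates the coordinate $x$. Let $\theta_x(y)$ be the minimum of one and the distance from $y$ to the poor phase in column $x$. Set
$$X_x=x+w_x,\qquad w_x=-\sum_{n\ge0}\prod_{i=1}^n(1-\theta_{x-i}).$$
Independence of the columns shows that $w$ and $w'$ have all moments. Also $DX=-\theta w\ge0$, which vanishes on $\mathcal P$. Thus $X$ is a stream function. Exchanging the phases gives a potential $\tilde X$ with $\langle D\tilde X\rangle=1$ and $I(\tilde X)<\infty$.

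### 2. Weak limits

Take the minimizer $U$ for $\sigma^h_x(s)$ along a subsequence of bounded energy. Let $u^k$ be its bond-midpoint values, interpolated linearly in $y$. The half-bond energies control $s(Du^k)^2$ and $s(u^k-U)^2$. Inside good intervals, the vertical energy is $(\Delta/k^2)U'^2$.

To bound vertical increments, fix a small $a>0$. The phase boundaries have bounded density, so a column is good throughout $[y-a,y+2a]$ with probability bounded below. The index $n$ of the first such column to the right has a geometric tail.

For $0\le h\le a$, join $(0,y)$ to $(0,y+h)$ through that column. Each step has bounded $L^2$ norm, so Hölder's inequality gives
$$\|u^k_0(y+h)-u^k_0(y)\|_{3/2}\le C\sum_{i\ge0}\Pr(n\ge i)^{1/6}\le C.$$
Normalize by $\int_0^1u^k_0\,dy=0$. Then $u^k$ is bounded in $L^{3/2}$ of probability times any bounded window. Take a weak limit and average it over the grid offsets. The result $u$ is a function of the Poisson process, has stationary increments, and has the same mean increments as $u^k$.

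Inside good intervals, $u^k-U\to0$ in $L^2$ and $U'$ is bounded in $L^2$. Testing against functions supported inside these intervals shows that $u$ is a potential. Weak lower semicontinuity gives
$$\langle Du\rangle=1,\qquad I(u)\le\liminf\sigma^h_x(s). \tag{A1}$$

Apply the same construction to the harmonic network for $\Delta/s$, with unit slope in the rescaled height. By (1), its energy is $(\Delta/k^2)/\sigma^a_x(s)$, which is bounded. We obtain a stream function $\psi$ with
$$I^*(\psi)\le\liminf 1/\sigma^a_x(s). \tag{A2}$$
The increments of $\varphi=\psi-y$ are stationary, integrable, and of zero mean. By the mean ergodic theorem, the average of $\langle|\varphi|\rangle$ over a box of size $R$ is $o(R)$.

### 3. Orthogonality

First, for a potential $u$ and a stream function $\phi$ of bounded support,
$$\sum_x\int e[u]\,j[\phi]\,dy=0. \tag{A3}$$
To see this, split the row at height $y$ into maximal good and poor runs. The function $u$ has one value on each good run, and $\phi$ has one value on each poor run. Between heights of particle ends, $\sum_xe[u]j[\phi]=Q'(y)$, where
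$$Q=\sum_{\text{poor runs}}(u_{\rm right}-u_{\rm left})\,\phi=-\sum_{\text{good runs}}u\,(\phi_{\rm right}-\phi_{\rm left}).$$

At the height of an end, exactly one column changes phase. If its neighbours have different phases, a boundary between runs moves, and the values on the runs are continuous. Otherwise a run of length one appears or disappears. Its term in $Q$ vanishes at that height, because the values on its two sides agree there. Thus $Q$ is continuous and compactly supported, and (A3) follows.

Next we claim that, for every potential $u$ with stationary $e[u]\in L^2$,
$$\langle e[u]\,j[\psi]\rangle=\langle Du\rangle. \tag{A4}$$
Since $\langle e[u]j[y]\rangle=\langle Du\rangle$, we must show that $\langle e[u]j[\varphi]\rangle=0$.

Let $\eta$ be smooth, supported in $[-1,1]^2$, and of integral one. Let $\hat\varphi$ be $\varphi$ truncated at $\pm\kappa R$, with $\kappa>0$. Then $\phi=\eta(X/R,y/R)\hat\varphi$ is a stream function. With probability tending to one it is supported in the box $|x|,|y|\le2R$. This follows from the monotonicity of $X$ in $x$ and the moment bounds on $w,w'$.

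The product rule gives
$$j[\phi]=\eta(X/R,y/R)\,j[\hat\varphi]+r,\qquad |r|\le C\kappa(1+|j[X]|).$$
We have $|j[\hat\varphi]|\le|j[\varphi]|$. On the box, $w/R$ and $\varphi/R$ tend to zero in probability times normalized area. Since $e[u]j[\varphi]$ is stationary and integrable, uniform integrability and the ergodic theorem show that the first term contributes $R^2[\langle e[u]j[\varphi]\rangle+o(1)]$ to (A3), in probability.

By Markov's inequality, the term $r$ contributes at most $C\kappa R^2$ with probability at least $1/2$. Thus $|\langle e[u]j[\varphi]\rangle|\le C\kappa$ for every $\kappa$, which proves (A4).

### 4. Convergence

By (A4) and the Cauchy–Schwarz inequality, $I(u)I^*(\psi)\ge1$ whenever $\langle Du\rangle=1$. Choose $\psi$ along a subsequence realizing $\limsup\sigma^a_x$. Taking $u=\tilde X$ shows that $\sigma^a_x$, and hence $\sigma^h_x$, is bounded.

Now choose $u$ as in (A1), along a subsequence realizing $\liminf\sigma^h_x$. Both limits belong to the same limiting deposit, so they may be paired. This gives $\limsup\sigma^a_x\le\liminf\sigma^h_x$. Together with Lemma 1, it proves convergence to a common limit. Interleaving two sequences of parameters shows that the limit depends only on $p$ and $\lambda$. ∎

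## Appendix B: Proof of Theorem 3

Let $\chi$ be the indicator of $\mathcal G$, and put
$$A=\langle s\rangle,\quad B=\langle1/s\rangle,\quad b=\sqrt{AB},\quad \kappa_1=\frac{\Delta-1}{A},\quad \kappa_2=\frac{1-1/\Delta}{B}.$$
Then $\kappa_i\le1/p_0$ and $p_0\sqrt\Delta\le b\le\sqrt\Delta$. For either choice of $\mathcal G$ we prove
$$\sigma^a_y\le A(1-\kappa_1^2Z+C\varepsilon),\qquad \sigma^a_x\le B^{-1}(1+\kappa_2^2Z+C\varepsilon). \tag{B1}$$
Exchanging the phases sends $(A,B,\kappa_1,\kappa_2)$ to $(\Delta B,A/\Delta,\kappa_2,\kappa_1)$ and preserves $Z$. Equation (1) then turns (B1) into the matching lower bounds for $\sigma^h$. Lemma 1 and (2) give (7) and (8).

### 1. Correlations in one column

We use the exact solution of one-dimensional RSA with unit attempt rate [20]. At time $T$, any given $m\ge k$ consecutive sites are empty with probability
$$P_m=e^{-(m-k+1)T-2S},\qquad S=\sum_{j=1}^{k-1}\frac{1-e^{-jT}}{j}.$$
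Gaps of length $0\le g<k$ are created at rate $2(P_{g+k}-P_{g+k+1})$ and are never destroyed. For $h\le k$, the density $N(h)$ of gaps shorter than $h$ therefore satisfies
$$N(h)\le2\int_0^\infty(1-e^{-hT})e^{-T-2S}\,dT .$$
Since $S\ge\ln[1+k\min(T,1)]-C$,
$$\sum_{h=1}^k\frac{N(h)}h\le2\int_0^\infty(S+1)e^{-T-2S}\,dT\le\frac Ck .$$

Let $\gamma(h)=\langle[\chi(y+h)-\chi(y)]^2\rangle$. For $h\le k$, a gap of length $g$ contributes $2\min(h,g)$ discordant pairs. Hence $0\le2ph/k-\gamma(h)\le2hN(h)$. Using $\gamma\le1$ for $h>k$, we find
$$\frac{2b}\pi\sum_{h>b}\frac{\gamma(h)}{4h^2-1}=Z+O(\varepsilon). \tag{B2}$$

### 2. Smoothing

Let $\ell=\lceil\sqrt\Delta\rceil$, and let $\operatorname{dist}$ be the vertical distance to $\mathcal G$. Define $\chi^\sharp$ and $\theta$ by clipping $(\ell+1-\operatorname{dist})/\ell$ and $(\operatorname{dist}-\ell-1)/\ell$, respectively, to $[0,1]$. Then $\theta$ vanishes wherever $\chi^\sharp>0$. Both functions have vertical increments at most $1/\ell$. Moreover,
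$$\|\chi^\sharp-\chi\|^2\le\langle\chi^\sharp-\chi\rangle\le C\varepsilon,\qquad \langle|D_2\chi^\sharp|\rangle\le C/k .$$

Put $\xi=\chi^\sharp-\langle\chi^\sharp\rangle$, and redefine $A,B,b,\kappa_i$ using $\langle\chi^\sharp\rangle$. This changes the bounds (B1) only by relative amounts $O(\varepsilon)$.

Label each corner by the cell to its upper right. The arithmetic network has vertical conductivities at most $A(1+\alpha)$ and horizontal resistances at least $B(1+\beta)$, where
$$\alpha=\tfrac12\kappa_1[\xi(x-1,y)+\xi(x,y)],\qquad \beta=-\kappa_2\,\xi(x,y).$$
It suffices to bound the energy in this better-conducting network.

Let $q_1,q$ be the horizontal and vertical wave numbers. Put
$$d=e^{iq_1}-1,\qquad t=b(e^{iq}-1),\qquad \omega=\min(1,|t|).$$
Let $\mu$ be the spectral measure of one column of $\xi$. Its mean square increment at lag $h$ is at most $Ch/k$. Averaging $1-\cos hq$ over $h\le Cb/a$ gives $\mu\{\omega\ge a\}\le C\varepsilon/a$ for $0<a\le1$. Therefore
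$$\int\omega^\nu d\mu\le
\begin{cases}C_\nu\,\varepsilon,&\nu>1,\\ C\varepsilon\ln(1/\varepsilon),&\nu=1,\\ C_\nu\,\varepsilon^\nu,&0<\nu<1.\end{cases} \tag{B3}$$
The same bounds hold for the spectral measure $\mu_0$ of $\chi-\langle\chi\rangle$. Also $\|bD_2\xi\|^2\le Cb^2/(\ell k)\le C\varepsilon$.

### 3. Trial fields

For a field $E$ and a current $J$, write
$$F=(\sqrt A\,E_2,\ \sqrt B\,J_1),\qquad G=(J_2/\sqrt A,\ E_1/\sqrt B).$$
Ohm's law is $G=(1+M)F$ with $M=\operatorname{diag}(\alpha,\beta)$. The conditions that $E$ be curl-free and $J$ divergence-free are
$$D_1F_1=bD_2G_2,\qquad D_1^*F_2=-bD_2^*G_1 .$$
They are solved by $F=f^0-\Gamma P$ and $G=F+P$, for any stationary $P\in L^2$ and constant $f^0$. Here $\Gamma$ annihilates constants and has symbol
$$\Gamma=\frac1{|d|^2+|t|^2}\begin{pmatrix}|t|^2&-\bar d\,t\\ d\,\bar t&|t|^2\end{pmatrix}.$$
This matrix is the scalar $|\Gamma|=|t|/\sqrt{|d|^2+|t|^2}$ times a unitary matrix. Both $\Gamma$ and $M$ are symmetric for the form $[f,g]=\langle f_1g_1-f_2g_2\rangle$.

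Take $f^0=(1,0)$ or $(0,1)$, and define
$$f^1=-\Gamma Mf^0,\qquad g=Mf^1,\qquad f^2=-\Gamma g,\qquad P=M(f^0+f^1).$$
Here superscripts on $f$ are labels. Then $F=f^0+f^1+f^2$, and the defect in Ohm's law is
$$\rho=G-(1+M)F=-Mf^2 .$$
We claim that
$$|[Mf^1,f^1]|+\langle g\cdot|\Gamma|g\rangle+\|bD_2g\|^2\le C\varepsilon. \tag{B4}$$

Each component of $f^1$, and its translate by one column, has the form $f_x=\sum_jK_j\xi_{x-j}$. Here $\xi_x$ denotes column $x$, and the $K_j$ are multipliers in $q$. Integration over $q_1$ gives
$$\int|\Gamma|\frac{dq_1}{2\pi}\le C\omega^{3/4},\qquad m(q):=\int|\Gamma|^2\frac{dq_1}{2\pi}=\frac{|t|}{\sqrt{4+|t|^2}}\le\omega .$$
Hence $|K_0|\le C\omega^{3/4}$ and $\sum_j|K_j|^2\le C\omega$.

Write $f_x=K_0\xi_x+f^\circ_x$. By (B3), $\|K_0\xi\|^2\le C\varepsilon$, and $f^\circ_x$ is independent of $\xi_x$. Each component of $g$ is a bounded combination of translates of fields $\xi f$, so we estimate these.

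*First term of (B4).* Independence gives $\langle\xi f^{\,2}\rangle=\langle\xi(K_0\xi)^2\rangle=O(\varepsilon)$, where $f^{\,2}$ means the square of the scalar $f$.

*Second term.* The part $\xi K_0\xi$ has squared norm $O(\varepsilon)$. The other part is
$$\xi_xf^\circ_x=\sum_{x'\ne x}\xi_xK_{x-x'}\xi_{x'} .$$
Each summand vanishes on averaging over either of its two columns. Summands with different unordered pairs $\{x,x'\}$ are thus orthogonal, even after multipliers in $q$ are applied.

Apply the convolution $|\Gamma|^{1/2}$, and use this orthogonality and Parseval's identity in $x$. The squared norm of the result is at most
$$2\iint|\Gamma|\,\frac{dq_1}{2\pi}\,d(\mu*\mu^\circ)\le C\int\omega^{3/4}\,d(\mu*\mu^\circ),$$
where $d\mu^\circ\le C\omega\,d\mu$ is the vertical spectral measure of $f^\circ$. The function $\omega^{3/4}$ is subadditive. By (B3), the last expression is at most
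$$C\int\omega^{7/4}d\mu+C\int\omega\,d\mu\int\omega^{3/4}d\mu\le C\varepsilon .$$

*Third term.* Use the product rule. We have $\|bD_2f\|\le C\|bD_2\xi\|$. Since $|bD_2\xi|\le C$, the product of $bD_2\xi$ with $K_0\xi$ has squared norm $O(\varepsilon)$. Its product with $f^\circ$ has squared norm $\|bD_2\xi\|^2\|f^\circ\|^2=O(\varepsilon)$, by independence. This proves (B4).

It follows that $\|f^2\|^2+\|bD_2f^2\|^2\le C\varepsilon$, and hence $\|\rho\|^2\le C\varepsilon$. Symmetry of $\Gamma$ and $M$ also gives
$$-[F,\rho]=[Mf^1,f^1]-[\Gamma g,g]+[Mf^2,f^2]=O(\varepsilon). \tag{B5}$$

### 4. Removing the defect from the good phase

The defect $\rho_2$ is costly where $1+\beta$ is small. We move it into the poor phase by solving
$$w_{x+1}=(1-\theta_x)w_x-\rho_{2,x},\qquad w_x=-\sum_{n\ge0}\rho_{2,x-n-1}\prod_{i=1}^n(1-\theta_{x-i}).$$
We claim that
$$\|w\|^2+\|bD_2w\|^2\le C\varepsilon. \tag{B6}$$

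Let $W_x$ indicate that $\theta_x$ is not equal to one at both heights $y$ and $y+1$. These indicators are independent across columns. For small $\varepsilon_0$, their mean is at most $c_0=1-p_0/2$.

Let $v$ be a component of $f^2$ or $bD_2f^2$ at any site. It is an $L^2$ sum of functions of at most two columns. Its Hoeffding decomposition with respect to any $n$ specified columns has at most $(n+1)^2$ orthogonal terms. Each term is independent of at least $n-2$ of those columns. Hence
$$\Big\|v\prod_{i=1}^nW_{x_i}\Big\|\le(n+1)\,c_0^{(n-2)/2}\|v\| .$$
Now $|\rho_2|$ and $|bD_2\rho_2|$ are bounded by constant multiples of sums of such $|v|$, and $|bD_2\theta|\le C$. The product rule and summation over $n$ give (B6).

### 5. Evaluation of the energy

Use the trial field $E+\sqrt B\,\nabla w$, and put $\zeta=bD_2w$. Since $D_1w=-\theta w-\rho_2$, its energy is
$$\Big\langle(1+\alpha)(F_1+\zeta)^2+\frac{[(1+\beta)F_2-\theta w]^2}{1+\beta}\Big\rangle .$$
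Wherever $\theta>0$ we have $1+\beta\ge1$. By (B6), the terms quadratic in $w$ and $\zeta$ are therefore $O(\varepsilon)$.

The current is divergence-free, so $\langle G_1\zeta+F_2D_1w\rangle=0$. The linear terms thus equal $2\langle F_2\rho_2\rangle-2\langle\rho_1\zeta\rangle$, and the last product is $O(\varepsilon)$. Finally, $\langle F\cdot G\rangle=\langle E\cdot J\rangle=\langle F\rangle\cdot\langle G\rangle$. By (B5), the energy equals
$$\langle F\rangle\cdot\langle G\rangle-[F,\rho]+O(\varepsilon)=1-Y+O(\varepsilon),\qquad Y=\langle Mf^0\cdot\Gamma Mf^0\rangle .$$

For $f^0=(1,0)$, the mean vertical field is $A^{-1/2}$. The effective tensor is diagonal, so $\sigma^a_y\le A(1-Y+C\varepsilon)$. For $f^0=(0,1)$, the mean field is $(\sqrt B(1-Y),0)$. Since $Y^2=O(\varepsilon)$ by (B3), we obtain $\sigma^a_x\le B^{-1}(1+Y+C\varepsilon)$.

It remains to compute $Y$. The columns are independent, so in the second case $Y=\kappa_2^2\int m\,d\mu$. In the first case, the definition of $\alpha$ inserts the factor $\cos^2(q_1/2)$. This changes $m$ by at most $\omega^2$, so $Y=\kappa_1^2\int m\,d\mu+O(\varepsilon)$.

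We may replace $\mu$ by $\mu_0$ at a cost $O(\varepsilon)$. Indeed, $\|\chi^\sharp-\chi\|^2\le C\varepsilon$ and $\int m^2d\mu_0\le C\varepsilon$, so the Cauchy–Schwarz inequality applies.

The Fourier series $|\sin(q/2)|=\frac4\pi\sum_{h\ge1}\frac{1-\cos hq}{4h^2-1}$ gives
$$m(q)=\frac{4b}\pi\sum_{h>b}\frac{1-\cos hq}{4h^2-1}+O(\omega^2).$$
To check this for $|t|\le1$, note that $m=b|\sin(q/2)|+O(|t|^2)$ and that the omitted terms total $O(|t|^2)$. For $|t|>1$, both sides are bounded.

Since $\gamma(h)=2\int(1-\cos hq)\,d\mu_0$, Eqs. (B2) and (B3) give $\int m\,d\mu_0=Z+O(\varepsilon)$. This proves (B1), and with it Theorem 3. ∎
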